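\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\theenumi}{$(\roman{enumi})$}
\renewcommand{\labelenumi}{\theenumi}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\e}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
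\newcommand{\TExt}{\widehat{\mathrm{Ext}}{}}

\title{Cohomology and elementary abelian groups of units\\ in integral group rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kimmerle's Subgroup Isomorphism Problem asks, in the case of elementary abelian groups, whether a finite group $G$ has the same $p$-rank as the group $V(\Z G)$ of normalized units of its integral group ring. We show that the answer is yes whenever the Sylow $p$-subgroups of $G$ are isomorphic to those of a symmetric or alternating group or, for odd $p$, to those of a classical group in characteristic different from $p$. For arbitrary $G$ we do not obtain equality, but we bound the $p$-rank of $V(\Z G)$ by a polynomial in the $p$-rank of $G$ that does not depend on $p$. The method is to restrict cohomology classes of $G$ to finite groups of units.
\end{abstract}

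\tableofcontents

\section{Introduction}

Let $G$ be a finite group and let $V(\Z G)$ be the group of units of augmentation one in $\Z G$. The Subgroup Isomorphism Problem, posed by Kimmerle, asks which finite groups $U$ have the property that $U$ embeds in $G$ as soon as it embeds in $V(\Z G)$ (see \cite[Section 2]{MdR}). Cohn and Livingstone \cite{CL} proved this for cyclic $p$-groups, Kimmerle \cite{Kimmerle} and Hertweck \cite{HertweckNoncyclic} for $C_p\times C_p$, and Margolis \cite{Margolis} for $C_4\times C_2$. In this paper we consider elementary abelian $p$-groups of arbitrary rank. For these the problem is whether $G$ and $V(\Z G)$ have the same $p$-rank.

The results for $C_p\times C_p$ rest on the fact that a group of $p$-rank one has cyclic or generalized quaternion Sylow $p$-subgroups. In higher rank one knows the answer for particular classes of groups. It is positive for nilpotent groups by work of Weiss \cite{Weiss,WeissNilpotent}, and there are results for small simple groups and for special Sylow $2$-subgroups, for instance in \cite{HHK,KM}. The general estimate available is that the order of a finite subgroup of $V(\Z G)$ divides $|G|$. To our knowledge, no bound for the $p$-rank of $V(\Z G)$ in terms of the $p$-rank of $G$ appears in the literature.

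The $p$-rank of $G$ is the Krull dimension of its mod $p$ cohomology, and cohomology is a functor of augmented algebras. A finite group $U\leq V(\Z G)$ therefore receives a restriction map from the cohomology of $G$. The usual proof that such a map is finite is not available, since $\Z G$ need not be projective over $\Z U$. We show that the map is nevertheless well behaved on each subgroup of order $p$. The Chevalley--Warning argument then turns this into a bound for the rank of $U$.

This solves the problem, in every rank, for all groups with certain Sylow subgroups, and it solves it up to a polynomial loss for all finite groups. We do not settle whether the two ranks are always equal.

\subsection*{More precisely...}

Fix a prime $p$. For a group $\Gamma$, let $r_p(\Gamma)$ be the largest rank of an elementary abelian $p$-subgroup of $\Gamma$. Clearly $r_p(G)\leq r_p(V(\Z G))$.

A class $f\in H^*(G;\F_p)$ has a value $f(y)\in\F_p$ at each element $y\in G$ of order $p$, obtained by restricting $f$ to $\gen y$. We let $d(G)$ be the least degree, suitably normalized, of an inhomogeneous class without constant term that takes the value $1$ at all such elements. The precise formulation is Definition \ref{defD}. An elementary abelian $p$-group of rank $r$ has $d=r$. Our first result, proved as Theorem \ref{thmSylow}, says that $d$ does not increase when we pass to a group of units.

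\begin{theorem}\label{thmIntroSylow}
Let $G$ be a finite group with Sylow $p$-subgroup $S$.
\begin{enumerate}
\item Every finite subgroup $U\leq V(\Z G)$ satisfies $r_p(U)\leq d(U)\leq d(G)=d(S)$.
\item If $S$ has a faithful representation of dimension $m$, complex if $p$ is odd and real if $p=2$, then $r_p(V(\Z G))\leq m$.
\item Suppose that $S$ is isomorphic to a Sylow $p$-subgroup of a symmetric or alternating group, or that $p$ is odd and $S$ is isomorphic to a Sylow $p$-subgroup of a general linear, unitary, symplectic, or orthogonal group over a finite field of characteristic different from $p$. Then every elementary abelian $p$-subgroup of $V(\Z G)$ is isomorphic to a subgroup of $G$.
\end{enumerate}
\end{theorem}

The hypotheses concern only the isomorphism type of $S$. In particular, the representation in $(ii)$ need not extend to $G$ or respect fusion in $G$.

For a general group we apply a relative form of this bound along a chief series. Let $L$ be a nonabelian simple group, and define $d(L,\Aut(L))$ like $d(L)$, but using only classes fixed by all automorphisms. Writing $v_p$ for the $p$-adic valuation, we set
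\[
c(L)=\min\bigl\{d(L,\Aut(L)),\ 1+v_p(|\Aut(L)|)\bigr\}.
\]
This is zero if $p$ does not divide $|L|$. For a finite group $G$, let $c(G)$ be the sum of the numbers $c(L)$ over the nonabelian composition factors of $G$, counted with multiplicity. The following is Theorem \ref{thmChief}.

\begin{theorem}\label{thmIntroChief}
Every finite group $G$ satisfies $r_p(V(\Z G))\leq r_p(G)+c(G)$.
\end{theorem}

These two theorems do not use the classification of finite simple groups. We use it to estimate $c(G)$, which gives our last result, Theorem \ref{thmPolynomial}.

\begin{theorem}\label{thmIntroPolynomial}
There is an absolute constant $K$ such that
\[
r_p(V(\Z G))\leq K\cdot r_p(G)^4
\]
for all finite groups $G$ and all primes $p$.
\end{theorem}

\subsection*{Outline}
Section \ref{secRecollections} states the known results that we need and fixes notation. Section \ref{secRestriction} studies the restriction of cohomology classes to a unit of order $p$. Section \ref{secD} introduces the invariant $d$ and proves Theorem \ref{thmIntroSylow}. Section \ref{secChief} proves Theorem \ref{thmIntroChief}, and Section \ref{secPolynomial} deduces Theorem \ref{thmIntroPolynomial} from it. The estimate for simple groups used there is in Appendix \ref{appSimple}.

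\section{Recollections about torsion units and cohomology}\label{secRecollections}

Throughout, $G$ is a finite group, $\Z_p$ is the ring of $p$-adic integers, and $\e$ is the augmentation. For $a=\sum_x a_xx\in\Z_pG$ and $g\in G$, the partial augmentation $\e_g(a)$ is the sum of the coefficients $a_x$ over the conjugacy class of $g$. For a normal subgroup $N$, we write $V(\Z G,N)$ for the kernel of $V(\Z G)\to V(\Z[G/N])$.

The three parts of the next statement are due to Berman and Higman, to Hertweck \cite{HertweckPartial}, and to Zhmud and Kurennoi, respectively. All three are recorded in \cite[Sections 1 and 2]{MdR}.

\begin{prop}\label{propClassical}
Let $u\in V(\Z G)$ have finite order.
\begin{enumerate}
\item If $u\neq1$, then $\e_1(u)=0$.
\item If $\e_g(u)\neq0$, then the order of $g$ divides the order of $u$.
\item The order of every finite subgroup of $V(\Z G)$ divides $|G|$.
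\end{enumerate}
\end{prop}

\begin{definition}
The \emph{double action module} of a finite group $U\leq V(\Z G)$ is the $\Z_p[U\times G]$-lattice $M=\Z_pG$ with action $(u,g)x=uxg^{-1}$.
\end{definition}

The lattice $M$ is free over $G$, and its endomorphisms are the left multiplications by elements of $\Z_pG$ that commute with $U$. If $e$ is an idempotent commuting with $U$, then computing the trace of $x\mapsto uexg^{-1}$ in the basis $G$ gives the character of $eM$:
\begin{equation}\label{eqCharacter}
\chi_{eM}(u,g)=|C_G(g)|\cdot\e_g(ue).
\end{equation}

We will also need Weiss's criterion for permutation lattices.

\begin{theorem}[\cite{Weiss}]\label{thmWeiss}
Let $P$ be a finite $p$-group with a normal subgroup $N$, and let $X$ be a $\Z_pP$-lattice. If $X$ is free over $\Z_pN$ and $X^N$ is a permutation lattice for $P/N$, then $X$ is a permutation lattice for $P$.
\end{theorem}

\begin{convention}
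Cohomology has coefficients in $\F_p$ unless others are displayed. If $p$ is odd, we write $H(G)$ for the even part of $H^*(G)$, and a class of degree $2i$ has \emph{weight} $i$. If $p=2$, we write $H(G)$ for all of $H^*(G)$, and a class of degree $i$ has weight $i$. In both cases $H(G)$ is commutative.
\end{convention}

If $E$ is an elementary abelian $p$-group, then the quotient $P(E)$ of $H(E)$ by its nilradical is the symmetric algebra on $\Hom(E,\F_p)$, and weight is polynomial degree. Thus elements of $H(E)$ can be evaluated at elements of $E$. For $f\in H(G)$ and $y\in G$ with $y^p=1$, we let $f(y)\in\F_p$ be the value at $y$ of the restriction of $f$ to $\gen y$. The map $f\mapsto f(y)$ is a ring homomorphism. We use the same notation for even classes with coefficients in $\Z_p$, after reducing them modulo $p$.

The following facts can be found in \cite{Evens} and \cite{Quillen}. The cohomology of $G$ with coefficients in a finite $\F_pG$-module is finitely generated over $H(G)$. In particular, for each $y$ of order $p$ there is a class $f$ of positive weight with $f(y)\neq0$. The algebra $H(G)$ is finitely generated of Krull dimension $r_p(G)$.

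Finally, we recall two standard properties of high powers of a class.

\begin{lemma}\label{lemmaPowers}
Let $N$ be a normal subgroup of $G$.
\begin{enumerate}
\item If $f\in H(G)$ is homogeneous, then some power $f^{p^k}$ is the reduction of an even class in $H^*(G;\Z_p)$.
\item If $f\in H(N)^G$ is homogeneous, then some power $f^{p^k}$ is the restriction of a class in $H(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $f$ has positive weight. The differentials in the Bockstein spectral sequence are derivations, and only finitely many are nonzero. A high enough power $f^{p^k}$ is therefore a permanent cycle, which proves $(i)$.

For $(ii)$, write $|G:N|=p^km$ with $m$ prime to $p$. The Evens norm of $1+f$ restricts to $(1+f)^{p^km}$ on $N$, and $mf^{p^k}$ is a homogeneous component of this element.
\end{proof}

\section{Restriction to groups of units}\label{secRestriction}

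A finite group $U\leq V(\Z G)$ gives a map of augmented algebras $\F_pU\to\F_pG$. Restricting exact sequences of modules along it defines a homomorphism of graded rings
\[
\res_U\colon H^*(G)=\Ext^*_{\F_pG}(\F_p,\F_p)\longrightarrow\Ext^*_{\F_pU}(\F_p,\F_p)=H^*(U).
\]
It is compatible with passing to subgroups of $U$ and with inflation from quotients of $G$. The same construction applies over $\Z_p$ and commutes with reduction modulo $p$.

We first show that, on a single unit of order $p$, this map has the same values as restriction to an element of $G$. The idea of splitting a module by means of a cohomology class comes from Carlson's connectedness theorem \cite{Carlson}.

\begin{prop}\label{propValues}
Let $u\in V(\Z G)$ have order $p$. There is an element $y\in G$ of order $p$ such that
\[
(\res_{\gen u}f)(u)=f(y)\qquad\text{for all }f\in H(G).
\]
If $N$ is any normal subgroup with $u\in V(\Z G,N)$, then $y\in N$.
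\end{prop}

\begin{proof}
Put $C=\gen u$ and $\Gamma=C\times G$, and let $M$ be the double action module. We work in the Tate Ext algebra $R^*=\TExt^*_{\Z_p\Gamma}(M,M)$. Its degree zero part is $\End_\Gamma(M)$ modulo the maps that factor through a projective lattice. Classes in $H^*(C;\Z_p)$ and $H^*(G;\Z_p)$ define elements of $R^*$, by inflating a representing exact sequence of lattices to $\Gamma$ and tensoring it with $M$.

Let $t\in H^2(C;\Z_p)$ be the generator with $t(u)=1$. It is represented by an exact sequence with middle terms $\Z_pC$. The lattice $M\otimes\Z_pC$ is induced from the free $G$-lattice $M$, so it is projective. Hence $t$ is invertible in $R^*$.

On $\Gamma$-lattices that are projective over $G$, the functor of $G$-coinvariants is exact and sends projectives to projectives. Since $M_G=\Z_p$, it induces a ring homomorphism
\[
\pi\colon R^*\longrightarrow\widehat H^*(C;\Z_p)=\F_p[t^{\pm1}]
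\]
with $\pi(t)=t$. In degree zero, $\pi$ is the augmentation modulo $p$. For a $G$-lattice $X$, the map $x\otimes v\mapsto xv$ identifies $(M\otimes X)_G$ with $X$, where $C$ acts on $X$ through $\Z_pG$. It follows that $\pi(f)=\res_Cf$ for $f\in H^*(G;\Z_p)$.

Suppose that no element $y$ has the required property. By Lemma \ref{lemmaPowers}$(i)$, for each $y\in G$ of order $p$ we can choose $j_y>0$ and $f_y\in H^{2j_y}(G;\Z_p)$ with $(\res_Cf_y)(u)\neq f_y(y)$. Let $a_y$ be an integer lifting $f_y(y)$, and choose $\ph\in\End_\Gamma(M)\subseteq\Z_pG$ representing
\[
\prod_{y}\bigl(t^{-j_y}f_y-a_y\bigr)\in R^0.
\]
Applying $\pi$ shows that $\e(\ph)$ is a unit. Fitting's lemma gives an idempotent $e\in\Z_p[\ph]$ such that $\ph$ is invertible on $eM$ and topologically nilpotent on $(1-e)M$. As $\e(\ph)$ is a unit, $\e(e)=1$. We will show that
\begin{equation}\label{eqVanishing}
\e_g(ue)=0\qquad\text{for all }g\in G,
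\end{equation}
which contradicts $\e(ue)=1$.

For $z\in G$ with $z^p=1$, let $\Delta_z=\gen{(u,z)}\leq\Gamma$. In the stable category of $\Z_p\Delta_z$-lattices, the map $\ph$ is multiplication by the scalar
\[
\lambda_z=\prod_y\bigl(f_y(z)-a_y\bigr)\in\F_p.
\]
If $\lambda_z=0$, then an automorphism of $eM$ is stably zero, so $eM$ is projective over $\Delta_z$. If $\lambda_z\neq0$, then $\ph$ is both stably invertible and stably nilpotent on $(1-e)M$, so $(1-e)M$ is projective over $\Delta_z$. By construction $\lambda_z=0$ for every $z\neq1$.

Now let $g\in G$ have $p$-part $g_p$, and let $D$ be the subgroup of order $p$ in the cyclic group $\gen{(u,g)}$. A lattice that is projective over $D$ is projective over $\gen{(u,g)}$, so its character vanishes at $(u,g)$. If $g_p^{\,p}\neq1$, then $D\leq1\times G$, and $eM$ is projective over $D$. Otherwise $D=\Delta_{g_p}$, and $eM$ is projective over $D$ provided that $\lambda_{g_p}=0$. In these cases \eqref{eqVanishing} follows from \eqref{eqCharacter}.

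There remains the case where $g_p=1$ and $\lambda_1\neq0$. Then $(1-e)M$ is projective over $D$, so \eqref{eqCharacter} gives $\e_g(ue)=\e_g(u)$. Since $g$ has order prime to $p$, parts $(i)$ and $(ii)$ of Proposition \ref{propClassical} give $\e_g(u)=0$. This proves \eqref{eqVanishing}, and hence the existence of $y$.

Finally, if $u\in V(\Z G,N)$, then $\res_C$ kills the classes of positive weight inflated from $G/N$. All of these classes therefore vanish at $y$, so $y$ has trivial image in $G/N$.
\end{proof}

A subgroup of $V(\Z G,N)$ need not lie in $\Z N$. It is still possible to restrict the invariant classes of $N$ to it.

\begin{prop}\label{propRelative}
Let $N$ be normal in $G$ and let $U\leq V(\Z G,N)$ be finite. There is a homomorphism of graded rings
\[
\mu\colon H(N)^G\longrightarrow H(U)
\]
with the following property. For each $u\in U$ of order $p$, there is an element $y\in N$ of order $p$ such that $\mu(f)(u)=f(y)$ for all $f\in H(N)^G$.
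\end{prop}

\begin{proof}
Let $X=\F_p[G/N]$, on which $U$ acts trivially. Induction from $N$ to $G$, followed by restriction to $U$, gives ring homomorphisms
\[
H^*(N)\xrightarrow{\ I\ }\Ext^*_{\F_pG}(X,X)\longrightarrow\Ext^*_{\F_pU}(X,X)=H^*(U)\otimes\End_{\F_p}(X).
\]
The group $G/N$ acts on the $G$-module $X$ by right multiplication, and hence on $\Ext^*_{\F_pG}(X,X)$ by conjugation. The map $I$ is equivariant for this action and the usual action on $H^*(N)$. Thus the image of an invariant class commutes with right multiplications, which means that it lies in $H^*(U)\otimes\F_p[G/N]$, with the second factor acting by left multiplication. We define $\mu$ by applying the augmentation to the second factor. Equivalently, $\mu(f)$ is determined by the equation
\[
\e\circ I(f)=\mu(f)\circ\e\qquad\text{in }\Ext^*_{\F_pU}(X,\F_p).
\]

If $f$ is the restriction of $h\in H(G)$, then $I(f)$ is obtained by tensoring $h$ with $X$. In this case $\e\circ I(f)=h\circ\e$ already holds over $G$, so $\mu(f)=\res_Uh$.

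Given $u$, take $y\in N$ as in Proposition \ref{propValues}. For a homogeneous class $f\in H(N)^G$, Lemma \ref{lemmaPowers}$(ii)$ provides $h\in H(G)$ restricting to $f^{p^k}$. Then
\[
\mu(f)(u)^{p^k}=(\res_Uh)(u)=h(y)=f(y)^{p^k},
\]
and so $\mu(f)(u)=f(y)$.
\end{proof}

\section{The invariant $d$ and Sylow subgroups}\label{secD}

Proposition \ref{propRelative} does not tell us how $y$ varies with $u$. We therefore use classes that take the same value at all elements of order $p$.

\begin{definition}\label{defD}
Let $N$ be a finite group and let $A$ be a group acting on $N$ by automorphisms. An \emph{indicator of level $m$} for $N$ is a sum $f\in H(N)$ of classes of weights between $1$ and $m(p-1)$ such that $f(y)=1$ for every $y\in N$ of order $p$. We let $d(N,A)$ be the least $m\geq 0$ for which there is an $A$-invariant indicator of level $m$, and we put $d(N)=d(N,1)$.
\end{definition}

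If $p$ does not divide $|N|$, then $0$ is an indicator and $d(N,A)=0$. Lemma \ref{lemmaChern} below, applied to the regular character, shows that $d(N,A)$ is always finite. Indicators restrict to indicators, so $d$ is monotone with respect to subgroups.

\begin{lemma}\label{lemmaRank}
A finite group $G$ with Sylow $p$-subgroup $S$ satisfies $r_p(G)\leq d(G)=d(S)$.
\end{lemma}

\begin{proof}
The inequality is the Chevalley--Warning argument. Let $E\leq G$ be elementary abelian of rank $r\geq1$. An indicator of level $m$ gives a polynomial on $E$ of degree at most $m(p-1)$ whose values sum to $p^r-1\neq0$ in $\F_p$. A monomial of degree less than $r(p-1)$ has some exponent less than $p-1$, so its values sum to zero. Hence $m\geq r$.

We know that $d(S)\leq d(G)$. If $f$ is an indicator for $S$ and $y\in G$ has order $p$, then the double coset formula gives
\[
(\tr_S^Gf)(y)=\sum_{xS\in(G/S)^y}f(x^{-1}yx)=|(G/S)^y|=|G:S|\qquad\text{in }\F_p.
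\]
The free orbits of $\gen y$ do not contribute, because $f$ has no constant term. Thus $|G:S|^{-1}\tr_S^Gf$ is an indicator for $G$ of the same level.
\end{proof}

\begin{prop}\label{propMonotone}
If $N$ is normal in $G$ and $U\leq V(\Z G,N)$ is finite, then
\[
r_p(U)\leq d(U)\leq d(N,G).
\]
\end{prop}

\begin{proof}
The map $\mu$ of Proposition \ref{propRelative} takes a $G$-invariant indicator for $N$ to an indicator for $U$ of the same level. The first inequality is Lemma \ref{lemmaRank}.
\end{proof}

Our indicators will come from characteristic classes. For a virtual character $\chi$ of $N$ and an element $y$ of order $p$, let
\[
w_\chi(y)=\chi(1)-\frac1p\sum_{i=0}^{p-1}\chi(y^i)
\]
be the virtual number of eigenvalues of $y$ different from $1$. We write $\psi^k\chi$ for the Adams operation, so that $(\psi^k\chi)(g)=\chi(g^k)$.

\begin{lemma}\label{lemmaChern}
Let $A$ act on a finite group $N$.
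\begin{enumerate}
\item Let $\chi$ be a virtual complex character of $N$ and let $b\geq 1$ be prime to $p$. Suppose that $w_\chi(y)\in\{b,2b,\dotsc,mb\}$ for all $y$ of order $p$, and that each element of $A$ takes $\chi$ to $\psi^k\chi$ for some $k$ prime to $p$. Then $d(N,A)\leq m$ if $p$ is odd, and $d(N,A)\leq2m$ if $p=2$.
\item If $p=2$ and $N$ has a faithful real representation of dimension $m$, then $d(N)\leq m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Using the mod $p$ Chern classes of $\chi$, form
\[
Q=\prod_{a\in\F_p^\times}\Bigl(\sum_{i\geq0}a^ic_i(\chi)\Bigr)\in\prod_{i\geq0}H^{2i}(N).
\]
This series is unchanged if every $c_i$ is multiplied by $k^i$ for some $k\in\F_p^\times$. Since $c_i(\psi^k\chi)=k^ic_i(\chi)$, it is $A$-invariant. As $b$ is prime to $p$, it has a unique $b$th root with constant term $1$, and this root is also $A$-invariant. Let $h$ be the sum of the terms of the root in degrees at most $2m(p-1)$.

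On a subgroup $\gen y$ of order $p$, the series $Q$ restricts to $(1-t^{p-1})^{w_\chi(y)}$, where $t$ generates $H^2(\gen y)$. Its root restricts to the polynomial $(1-t^{p-1})^{w_\chi(y)/b}$, which is not affected by the truncation. Hence $h(y)=0$, and $1-h$ is an invariant indicator. Its level is $m$ for odd $p$ and $2m$ for $p=2$. This proves $(i)$.

For $(ii)$, let $h$ be the total Stiefel--Whitney class of the representation. On a subgroup of order $2$ it restricts to a positive power of $1+x$, where $x$ is the generator of degree one. So $1-h$ is an indicator of level $m$.
\end{proof}

We can now prove Theorem \ref{thmIntroSylow}.

\begin{theorem}\label{thmSylow}
Let $G$ be a finite group with Sylow $p$-subgroup $S$.
\begin{enumerate}
\item Every finite subgroup $U\leq V(\Z G)$ satisfies $r_p(U)\leq d(U)\leq d(G)=d(S)$.
\item If $S$ has a faithful representation of dimension $m$, complex if $p$ is odd and real if $p=2$, then $r_p(V(\Z G))\leq m$.
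\item If $S$ is one of the groups in Theorem \ref{thmIntroSylow}$(iii)$, then $r_p(V(\Z G))=r_p(G)$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(i)$: Inner automorphisms act trivially on cohomology, so $d(G,G)=d(G)$. Apply Proposition \ref{propMonotone} with $N=G$, and then Lemma \ref{lemmaRank}.

$(ii)$: Lemma \ref{lemmaChern}, with $A$ trivial and $b=1$, gives $d(S)\leq m$.

$(iii)$: By $(ii)$, it is enough to find an integer $m$ such that $S$ has both a faithful representation of dimension $m$ of the required kind and an elementary abelian subgroup of rank $m$. This property passes to direct products. It holds with $m=p^k$ for the iterated wreath product
\[
C_{p^a}\wr C_p\wr\dotsb\wr C_p
\]
with $k$ factors $C_p$ on top, using the monomial representation and the diagonal subgroup. Here we require $a=1$ if $p=2$, so that the representation is real.

The Sylow subgroups of the symmetric groups are direct products of such wreath products with $a=1$. For odd $p$, they are also the Sylow subgroups of the alternating groups, and by Weir \cite{Weir} the Sylow $p$-subgroups of the classical groups in question are direct products of such wreath products as well.

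It remains to consider alternating groups at the prime $2$. A Sylow $2$-subgroup of $A_{4n}$ or $A_{4n+1}$ embeds in one of $\Sigma_{4n}$, which has a faithful real representation of dimension $2n$. It also contains a product of $n$ four-groups, so $m=2n$ works. The groups $A_{4n+2}$ and $A_{4n+3}$ contain $\Sigma_{4n}$ with odd index, so they have already been treated.
\end{proof}

\begin{remark}
The inequality $r_p(S)\leq d(S)$ can be strict. For instance, all classes of degrees $1$, $2$, and $3$ in $H^*(Q_8)$ vanish on the center, and $d(Q_8)=4$. So Theorem \ref{thmSylow}$(i)$ cannot by itself give equality of ranks for all groups.
\end{remark}

\section{Ranks along a chief series}\label{secChief}

To compare the rank of a group of units with $r_p(G)$, rather than with $d(G)$, we keep track of the size of the image of the restriction map.

\begin{definition}
For an elementary abelian $p$-subgroup $U\leq V(\Z G)$, let $\kappa_G(U)$ be the transcendence degree over $\F_p$ of the image of $\res_U\colon H(G)\to P(U)$.
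\end{definition}

The image is a domain and a quotient of $H(G)$, so Quillen's dimension theorem gives
\begin{equation}\label{eqKappa}
\kappa_G(U)\leq r_p(G).
\end{equation}

\begin{lemma}\label{lemmaSuperadditive}
Let $U\leq V(\Z G)$ be an elementary abelian $p$-group and let $N$ be normal in $G$. Put $U_0=U\cap V(\Z G,N)$, and let $\bar U\cong U/U_0$ be the image of $U$ in $V(\Z[G/N])$. Then
\[
\kappa_G(U)\geq\kappa_G(U_0)+\kappa_{G/N}(\bar U).
\]
\end{lemma}

\begin{proof}
A choice of complement to $U_0$ in $U$ identifies $P(U)$ with $P(U_0)\otimes P(\bar U)$. By the leading form of a polynomial we mean its component of highest degree in the variables of $P(U_0)$.

Choose homogeneous classes $f_i\in H(G)$, for $1\leq i\leq\kappa_G(U_0)$, with algebraically independent images in $P(U_0)$. Similarly choose homogeneous classes $h_j\in H(G/N)$, for $1\leq j\leq\kappa_{G/N}(\bar U)$, with algebraically independent images in $P(\bar U)$. The polynomial $\res_Uf_i$ is homogeneous and has nonzero restriction to $U_0$, so its leading form is $\res_{U_0}f_i\otimes1$. The inflation of $h_j$ restricts to $1\otimes\res_{\bar U}h_j$, which is its own leading form. These leading forms are algebraically independent, and therefore so are the polynomials themselves.
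\end{proof}

Nothing is lost at a normal $p$-subgroup. The application of Theorem \ref{thmWeiss} to units in this situation is familiar from the work of Weiss \cite{Weiss} and Hertweck \cite{HertweckTorsion}.

\begin{lemma}\label{lemmaAbelianFactor}
Let $N$ be a normal $p$-subgroup of $G$ and let $U\leq V(\Z G,N)$ be an elementary abelian $p$-group. Then $\kappa_G(U)=r_p(U)$.
\end{lemma}

\begin{proof}
Let $S$ be a Sylow $p$-subgroup of $G$ and restrict the double action module $M$ to $U\times S$. It is free over $1\times N$. Its $N$-fixed points form a copy of $\Z_p[G/N]$, on which $U$ acts trivially and $S$ acts by permutations. By Theorem \ref{thmWeiss}, $M$ is a permutation lattice. A nontrivial element $u\in U$ has trace $|G|\,\e_1(u)=0$ on $M$, so it fixes no element of a permutation basis. Hence $\F_pG$ is free as a left $\F_pU$-module.

The Eckmann--Shapiro lemma now gives
\[
H^*(U)\cong H^*\bigl(G;\Hom_{\F_pU}(\F_pG,\F_p)\bigr)
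\]
as modules over $H(G)$, which acts on the left side through $\res_U$. The right side is finitely generated. So $P(U)$ is finite over the image of $H(G)$, and the claim follows.
\end{proof}

\begin{lemma}\label{lemmaNonabelianFactor}
Let $N\cong L^m$ be a normal subgroup of $G$, where $L$ is a nonabelian simple group. If $U\leq V(\Z G,N)$ is an elementary abelian $p$-group, then $r_p(U)\leq m\,c(L)$.
\end{lemma}

\begin{proof}
Let $f$ be an $\Aut(L)$-invariant indicator for $L$ of level $n=d(L,\Aut(L))$, and let $f_1,\dotsc,f_m\in H(N)$ be its pullbacks along the projections. The group $G$ acts on $N$ through $\Aut(L)\wr\Sigma_m$, so it permutes these classes. Hence
\[
1-\prod_{i=1}^m(1-f_i)
\]
is a $G$-invariant indicator for $N$ of level $mn$. Proposition \ref{propMonotone} gives $r_p(U)\leq mn$.

For the other bound, we claim that $U$ embeds in $V(\Z[G/C_G(N)])$. Indeed, if $u\neq1$ were in the kernel, then the element $y$ of Proposition \ref{propValues} would lie in $N\cap C_G(N)=1$. By Proposition \ref{propClassical}$(iii)$, the order of $U$ therefore divides the order of $\Aut(L)\wr\Sigma_m$. Since $v_p(m!)\leq m$, we get $r_p(U)\leq m\bigl(1+v_p(|\Aut(L)|)\bigr)$.
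\end{proof}

We now prove Theorem \ref{thmIntroChief}.

\begin{theorem}\label{thmChief}
Every finite group $G$ satisfies $r_p(V(\Z G))\leq r_p(G)+c(G)$.
\end{theorem}

\begin{proof}
By \eqref{eqKappa}, it suffices to show that
\[
r_p(U)\leq\kappa_G(U)+c(G)
\]
for every elementary abelian $p$-group $U\leq V(\Z G)$. We use induction on $|G|$, the case $G=1$ being clear. Let $N$ be a minimal normal subgroup and define $U_0$ and $\bar U$ as in Lemma \ref{lemmaSuperadditive}. We have
\[
r_p(U_0)\leq\kappa_G(U_0)+c(N).
\]
If $N$ is a $p$-group this is Lemma \ref{lemmaAbelianFactor}, and if $N$ is nonabelian it follows from Lemma \ref{lemmaNonabelianFactor}. In the remaining case $N$ has order prime to $p$, and $U_0=1$ by Proposition \ref{propValues}. Together with the inductive hypothesis and Lemma \ref{lemmaSuperadditive}, this gives
\begin{align*}
r_p(U)&=r_p(U_0)+r_p(\bar U)\\
&\leq\kappa_G(U_0)+c(N)+\kappa_{G/N}(\bar U)+c(G/N)\\
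&\leq\kappa_G(U)+c(G).\qedhere
\end{align*}
\end{proof}

\section{A polynomial bound for all finite groups}\label{secPolynomial}

It remains to bound $c(G)$. Since $r_p$ can increase on passing to a quotient, we work with the sectional $p$-rank $\sigma(G)$, which is the largest rank of an elementary abelian $p$-group occurring as a quotient of a subgroup of $G$. It does not increase on subgroups or quotients, and $\sigma(G_1\times G_2)\geq\sigma(G_1)+\sigma(G_2)$.

We need two known estimates. A finite $p$-group whose abelian subgroups are generated by $s$ elements is itself generated by $s(s+1)/2$ elements if $p$ is odd (Thompson, see \cite[III.12.3]{Huppert}), and by $s^2+s(s+1)/2$ elements if $p=2$ (Mann \cite{Mann}). Also, by Kov\'acs and Praeger \cite{KP}, an abelian $p$-quotient of a permutation group of degree $m$ has order at most $p^{m/p}$. Thus
\begin{equation}\label{eqSectional}
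\sigma(G)\leq2\,r_p(G)^2\qquad\text{and}\qquad\sigma(\Sigma_m)\leq m/2.
\end{equation}

By Proposition \ref{propSimple}, there is an absolute constant $K_0$ such that $c(L)\leq K_0\,\sigma(L)^2$ for all nonabelian simple groups $L$.

\begin{lemma}\label{lemmaSum}
Every finite group $G$ satisfies $c(G)\leq2K_0\,\sigma(G)^2$.
\end{lemma}

\begin{proof}
We use induction on $|G|$, and we may assume $G\neq1$. Let $N$ be a minimal normal subgroup. If $c(N)=0$, then $c(G)=c(G/N)$ and we are done. Otherwise $N\cong L^m$ with $L$ nonabelian simple and $\sigma(L)\geq1$.

Put $C=C_G(N)$, and let $T\leq\Sigma_m$ be the group of permutations that $G$ induces on the factors of $N$. The quotient $G/(N\times C)$ embeds in $\Out(L)\wr\Sigma_m$, and $\Out(L)$ is solvable by the classification. Therefore $c(G)=m\,c(L)+c(T)+c(C)$. Applying the inductive hypothesis to $T$ and $C$, and using \eqref{eqSectional}, we find
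\begin{align*}
c(G)&\leq K_0\,m\,\sigma(L)^2+\tfrac12K_0\,m^2+2K_0\,\sigma(C)^2\\
&\leq2K_0\bigl(m\,\sigma(L)+\sigma(C)\bigr)^2\\
&\leq2K_0\,\sigma(N\times C)^2.
\end{align*}
Since $N\times C$ is a subgroup of $G$, this proves the lemma.
\end{proof}

\begin{theorem}\label{thmPolynomial}
For all finite groups $G$ and all primes $p$, we have
\[
r_p(V(\Z G))\leq r_p(G)+2K_0\,\sigma(G)^2\leq(1+8K_0)\,r_p(G)^4.
\]
\end{theorem}

\begin{proof}
Combine Theorem \ref{thmChief} with Lemma \ref{lemmaSum} and \eqref{eqSectional}.
\end{proof}

\appendix
\section{Auxiliary results about simple groups}\label{appSimple}

Here we prove the estimate for $c(L)$ used in Section \ref{secPolynomial}, with no attempt to optimize the constant. The facts about groups of Lie type that we use are in \cite[Chapter 2]{GLS}.

Recall that if $\beta$ is the Brauer character of a representation in characteristic $\ell$, then evaluating $\beta$ at the $\ell$-regular part of each element gives a virtual complex character, the Brauer lift (see \cite[Section 18.4]{Serre}). Twisting the representation by the Frobenius map applies $\psi^\ell$ to the Brauer lift.

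\begin{lemma}\label{lemmaIndex}
If $A$ acts on a finite group $N$ and $A_0\leq A$ has finite index $k$, then $d(N,A)\leq k\,d(N,A_0)$.
\end{lemma}

\begin{proof}
Given an $A_0$-invariant indicator, take the product of its translates over the cosets of $A_0$.
\end{proof}

\begin{prop}\label{propSimple}
There is an absolute constant $K_0$ such that $c(L)\leq K_0\,\sigma(L)^2$ for every prime $p$ and every nonabelian finite simple group $L$.
\end{prop}

\begin{proof}
We may assume that $p$ divides $|L|$, so that $\sigma=\sigma(L)\geq1$. Since $c(L)\leq1+\log_2|\Aut(L)|$ for all $p$, we may ignore finitely many groups. We ignore the sporadic groups, the Tits group, $A_5$, and $A_6$.

\medskip\noindent\textbf{Alternating groups.} Let $L=A_n$ with $n\geq7$, so that $\Aut(L)=\Sigma_n$. An indicator for $\Sigma_n$ restricts to an invariant indicator for $L$. The proof of Theorem \ref{thmSylow} shows that $d(\Sigma_n)=r_p(\Sigma_n)$. Hence $c(L)\leq r_p(\Sigma_n)\leq\sigma+1$.

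\medskip\noindent\textbf{Groups of Lie type in characteristic $p$.} Let the underlying algebraic group have rank $l$ and $\nu$ positive roots, so that $\nu\leq2l^2$. A Sylow $p$-subgroup of $L$ has order $p^{a\nu}$, where $a\geq\frac12$ is an integer except for the Suzuki and Ree groups. Factoring out the root groups of the nonsimple roots gives an elementary abelian quotient of order $p^{al}$. Thus $al\leq\sigma$ and
\[
v_p(|L|)=a\nu\leq2al^2\leq4\sigma^2.
\]
The group of outer diagonal automorphisms has order prime to $p$ and index at most $18a$ in $\Out(L)$. Hence $c(L)\leq1+4\sigma^2+18\sigma$.

\medskip\noindent\textbf{Groups of Lie type in characteristic $\ell\neq p$.} Let $A_0\leq\Aut(L)$ be generated by the inner, diagonal, and field automorphisms. It has index at most $6$. Let $\mathbf G$ be the adjoint algebraic group attached to $L$. The representation of $L$ on the Lie algebra of $\mathbf G$ is faithful, and each element of $A_0$ takes it to a Frobenius twist of itself. We apply Lemma \ref{lemmaChern}$(i)$ to its Brauer lift, with $b=1$ and $m=\dim\mathbf G$, and then Lemma \ref{lemmaIndex}. This gives
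\begin{equation}\label{eqAdjoint}
c(L)\leq12\dim\mathbf G.
\end{equation}
For the exceptional types, including the Suzuki and Ree groups and ${}^3D_4$, we have $\dim\mathbf G\leq248$, and we are done.

Suppose that $L$ is classical. Write $L=\tilde L/Z$, where $\tilde L$ is the corresponding quasisimple matrix group, acting on its natural module of dimension $n$ over $\F_q$, and $Z$ is a group of scalars. In the unitary case $q$ is a square. Let $b$ be the multiplicative order of $q$ modulo $p$. We claim that
\begin{equation}\label{eqDimension}
n\leq11\,b\,\sigma.
\end{equation}
We may assume $n>11$. The group $\tilde L$ contains $\mathrm{SL}_k(q)$ for $k=\lfloor n/2\rfloor-1$, and this contains an elementary abelian $p$-group of rank at least $\lfloor k/b\rfloor-1$. Since $Z$ is cyclic, $\sigma\geq\lfloor k/b\rfloor-2$. So $k<b(\sigma+3)\leq4b\sigma$, and \eqref{eqDimension} follows from $n\leq2k+3$.

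If $b=1$, then \eqref{eqAdjoint} and \eqref{eqDimension} give $c(L)\leq12n^2\leq12\cdot11^2\,\sigma^2$.

If $b>1$, then $p$ is odd and does not divide $|Z|$, so inflation identifies $H(L)$ with $H(\tilde L)$ and identifies their indicators. The elements of $A_0$ lift to automorphisms of $\tilde L$ that take the natural module to Frobenius twists of itself. The nontrivial eigenvalues of an element of order $p$ on this module come in Galois orbits of size $b$. Lemma \ref{lemmaChern}$(i)$ therefore applies to the Brauer lift of the natural module, with this $b$ and with $m=\lfloor n/b\rfloor$. By Lemma \ref{lemmaIndex} and \eqref{eqDimension}, we get $c(L)\leq6n/b\leq66\,\sigma$.
\end{proof}

\end{document}
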